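# Biofilm growth in a Navier–Stokes flow: the pointwise velocity constraint and the sharp-interface limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gokieli, Kenmochi and Niezgódka studied a three-dimensional biofilm model in which the fluid velocity obeys $|v|\le p(\rho_\varepsilon*u)$. Here $u$ is the biomass density and $p$ vanishes above a threshold $\delta$. Their existence theorem fixes $\varepsilon,\delta>0$, and they left the limits $\varepsilon\to0$ and $\delta\to0$ open. We carry out both limits for a class of biomass diffusivities that includes the standard ones. This gives global weak solutions under the pointwise constraint $|v|\le p(u)$. It also gives global weak solutions of the sharp-interface model of Eberl, Parker and van Loosdrecht, with its hydrodynamics.

## 1. Introduction

The model of Gokieli, Kenmochi and Niezgódka [1] for the biomass density $u$, the nutrient concentration $w$ and the velocity $v$ is

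$$
\begin{aligned}
&u_t+v\cdot\nabla u-\Delta d_1(u)=(f(w)-b)u,\\
&w_t+v\cdot\nabla w-\operatorname{div}(d(u)\nabla w)=-f(w)u,\\
&v_t+(v\cdot\nabla)v-\nu\Delta v+\nabla P=g,\qquad \operatorname{div}v=0,\qquad |v|\le p(\rho_\varepsilon*u).
\end{aligned}
$$

The last line is understood as a variational inequality. The function $p$ decreases from $p(0)=\infty$ and vanishes on $[\delta,u^*]$. The system is a relaxation of the model of Eberl, Parker and van Loosdrecht [4], in which $v=0$ where $u>0$ and the Navier–Stokes equations hold where $u=0$.

**Previous results.** Theorem 6.2 of [1] asserts the existence of a weak solution for fixed $\varepsilon,\delta>0$. Its proof uses a compactness result from [2]. The authors later found a gap in [2] and repaired it in [3], assuming that the obstacle is Lipschitz near its zero set. They note that [1] then needs this assumption too. In [1] the obstacle depends on the unknown $u$. The application in [3] also keeps $\varepsilon>0$ fixed.

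Remark 6.2 of [1] poses two problems: the limit $\delta\to0$, and the limit $\varepsilon\to0$, which it calls "a very difficult question". The introduction of [1] also raises the joint limit, with $\delta=\delta(\varepsilon)$, to the model of [4].

Without hydrodynamics, the model of [4] is well posed [5, 6]. Alhammali and Majdoub [7] recently proved existence for a related system with Brinkman flow, bounded drag and nondegenerate diffusion. I know of no earlier result on the limits above, and of no existence theorem for the model of [4] with its Navier–Stokes part.

**New results.**

1. Existence for $\varepsilon,\delta>0$ holds without the Lipschitz assumption of [3], for continuous $p$ and $L^2$ initial velocities (Theorem 1).
2. As $\varepsilon\to0$, weak solutions converge, along a subsequence, to a solution with the pointwise constraint $|v|\le p(u)$ (Theorem 2).
3. Subsequences also converge as $\delta\to0$ with $\varepsilon$ fixed, and as $\varepsilon,\delta\to0$ with $\delta\le\delta_*(\varepsilon)$. The joint limit solves the model of [4] (Theorem 3).

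**Methods and credit.** The fluid is handled by a stability theorem for obstacles that are only lower semicontinuous (Proposition 4.1). The dilation of test functions and the total variation bound in its proof come from [2, 3]. The new step is to test only with curls and to argue at each fixed time. Unlike the moving-domain compactness lemmas [8, 9], this needs no regularity of the fluid region.

For $\varepsilon\to0$, the energy bounds place $v$ in a supercritical class of drifts, where continuity estimates cannot be expected in general [11]. We use only a one-sided De Giorgi estimate. Local boundedness under such solenoidal drifts is known for linear equations; see [10]. Deducing semicontinuity from a local bound follows [12, 13].

For $\delta\to0$ we use the local energy method [14], and nondegeneracy estimates in the spirit of [15].

## 2. Setting and results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, and let $\Gamma_0\subset\partial\Omega$ be compact with positive surface measure. Put

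$$Q=\Omega\times(0,T),\quad \hat Q=\Omega\times[0,T],\quad V=H^1(\Omega),\quad V_0=\{z\in V: z|_{\Gamma_0}=0\}.$$

Let $H_\sigma,V_\sigma,W_\sigma$ be the closures of the solenoidal fields in $C_c^\infty(\Omega)^3$ in the norms of $L^2$, $H^1$, $W^{1,4}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$.

The following assumptions, all made in [1], hold throughout.

- **(A1)** $d_1:[0,u^*)\to[0,\infty)$ is strictly increasing and possibly discontinuous. Also $d_1(0)=0$, $d_1(r)/r\to0$ as $r\downarrow0$, and $d_1(r)\to\infty$ as $r\uparrow u^*$.
- **(A2)** $d$ and $f$ are Lipschitz on $\mathbb R$, $d$ lies between two positive constants, and $f(0)\le0\le f(1)$. The constants $b,\nu$ are positive.
- **(A3)** $0\le u_0\le u^*$ and $\hat\beta(u_0)\in L^1(\Omega)$, where $\hat\beta(r)=\int_0^rd_1$. Also $0\le w_0\le1$, $v_0\in H_\sigma$ and $g\in L^2(0,T;H_\sigma)$.

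Let $\alpha(s)=|\{r: d_1(r)\le s\}|$ be the inverse of $d_1$. It is uniformly continuous and nondecreasing on $\mathbb R$, it is positive exactly for $s>0$, and $\alpha(d_1(r))=r$. The relation $u=\alpha(\theta)$ is the inclusion $\theta\in\partial\hat\beta(u)$ used in [1]. It implies

$$d_1(r)\le\theta\ \text{ for } r<u,\qquad d_1(r)\ge\theta\ \text{ for } r>u. \tag{2.1}$$

For $0<\varepsilon\le1$, the kernel $\rho_\varepsilon$ is continuous, has integral one, is positive in the open ball $B_\varepsilon(0)$, and vanishes elsewhere. We extend $u$ by zero outside $\Omega$ and put $u^\varepsilon=\rho_\varepsilon*u$ and $u^0=u$.

A *profile with threshold* $\delta\in(0,u^*)$ is a continuous nonincreasing function $p:[0,u^*]\to[0,\infty]$ with $p(0)=\infty$ and $\{p>0\}=[0,\delta)$. The profile with threshold $0$ is

$$p_\sharp(0)=\infty,\qquad p_\sharp(r)=0\quad(r>0).$$

For measurable $\varphi:Q\to[0,\infty]$ and $\xi\in\hat Q$, put

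$$\varphi_*(\xi)=\lim_{r\downarrow0}\ \operatorname*{ess\,inf}_{Q\cap B_r(\xi)}\varphi .$$

This function is lower semicontinuous and $\varphi_*\le\varphi$ a.e. It equals $\varphi$ when $\varphi$ is continuous on $\hat Q$. We use the same notation for functions on $\Omega$.

For lower semicontinuous $\psi:\hat Q\to[0,\infty]$, let

$$\mathcal K(\psi)=\{\eta\in C^1([0,T];W_\sigma):\ \operatorname{supp}\eta\text{ is a compact subset of }\{\psi>0\},\ |\eta|\le\psi\}.$$

For $v\in L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma)$, define

$$
\begin{aligned}
\mathcal E_v(t)&=\tfrac12\|v(t)\|^2-\tfrac12\|v_0\|^2+\int_0^t\big[\nu\|\nabla v\|^2-(g,v)\big],\\
\mathcal N_v(t;\eta)&=(v(t),\eta(t))-(v_0,\eta(0))+\int_0^t\big[-(v,\eta')+\nu(\nabla v,\nabla\eta)+((v\cdot\nabla)v-g,\eta)\big].
\end{aligned}
$$

We say that $v$ *satisfies* $\mathrm{VI}(\psi)$ if, for all $t$ outside a null set,

$$\mathcal E_v(t)\le\mathcal N_v(t;\eta)\qquad\text{for all }\eta\in\mathcal K(\psi). \tag{2.2}$$

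Since $((v\cdot\nabla)v,v)=0$, this is the expanded form of the inequality in [1, Definition 5.1]:

$$\tfrac12\|v(t)-\eta(t)\|^2+\int_0^t\big[(\eta'+(v\cdot\nabla)v-g,\,v-\eta)+\nu(\nabla v,\nabla(v-\eta))\big]\le\tfrac12\|v_0-\eta(0)\|^2. \tag{2.3}$$

**Definition.** Let $p$ be a profile and $\varepsilon\in[0,1]$. A *weak solution of* $P(p,\varepsilon)$ is a triple $(u,w,v)$ with the following properties.

**(B)** $u\in H^1(0,T;V_0^*)$, $u(0)=u_0$, and $u=\alpha(\theta)$ for some $\theta\in L^2(0,T;V_0)$. For a.e. $t$ and all $z\in V_0$,
$$\langle u',z\rangle+(\nabla\theta,\nabla z)=(uv,\nabla z)+((f(w)-b)u,z).$$

**(N)** $w\in L^2(0,T;V)\cap H^1(0,T;V^*)$, $w(0)=w_0$, and $0\le w\le1$. For a.e. $t$ and all $z\in V$,
$$\langle w',z\rangle+(d(u)\nabla w,\nabla z)=(wv,\nabla z)-(f(w)u,z).$$

**(H)** With $\Psi=(p(u^\varepsilon))_*$, we have $|v|\le\Psi$ a.e., and $v$ satisfies $\mathrm{VI}(\Psi)$.

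For $\varepsilon,\delta>0$ we have $\Psi=p(u^\varepsilon)$, and $\mathcal K(\Psi)$ is the test class of [1]. Section 8 recovers the remaining, pointwise-in-time requirements of [1, Definition 5.1].

*Convergence* of solutions will mean that $(u_n,w_n,v_n)\to(u,w,v)$ strongly in $L^2(Q)$, that $u_n\to u$ in $C([0,T];V_0^*)$, and that $(\theta_n,w_n,v_n)\rightharpoonup(\theta,w,v)$ in $L^2(0,T;H^1)$.

**Theorem 1.** *If $\varepsilon>0$ and $p$ has threshold $\delta>0$, then $P(p,\varepsilon)$ has a weak solution.*

Each of the two limits uses one further condition on $d_1$.

- **(D)** Every open subinterval of $(0,\delta)$ contains a point where $d_1$ has a finite positive derivative.
- **(S)** There are $m>1$ and $C$ such that $d_1(r)\le Cr^m$ and $d_1(2r)\le Cd_1(r)$ for all small $r>0$.

Both conditions allow jumps. Both hold for the diffusivity of [4], namely $d_1'(r)=c\,r^{m-1}(u^*-r)^{-a}$ with $m>1$ and $a\ge1$.

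**Theorem 2 (pointwise constraint).** *Let $p$ have threshold $\delta>0$, and assume (D). Let $\varepsilon_n\downarrow0$. Every sequence of weak solutions of $P(p,\varepsilon_n)$ has a subsequence converging to a weak solution of $P(p,0)$. For this solution, $\Psi=p(u)$ a.e. In particular, $P(p,0)$ has a weak solution.*

Thus the test fields in Theorem 2 are all those that satisfy $|\eta|\le p(u)$ a.e. and are supported in the open set $\{\Psi>0\}$. This set equals $\{u<\delta\}$ up to a null set.

Write $\Sigma(t)\subset\overline\Omega$ for the support of the measure $u(t)\,dx$, and $\Sigma_n(t)$ for that of $u_n(t)\,dx$.

**Theorem 3 (sharp interface).** *Assume (S) and $u_0\not\equiv0$. There is a function $\delta_*:(0,1]\to(0,\infty)$, independent of $\nu,g,v_0$ and of the profiles, with the following property. Let $(u_n,w_n,v_n)$ be weak solutions of $P(p_n,\varepsilon_n)$, with $\varepsilon_n>0$ and thresholds $\delta_n\to0$. Suppose that either*

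*(a) $\varepsilon_n=\varepsilon>0$ is fixed, or*

*(b) $\varepsilon_n\to\varepsilon=0$ and $\delta_n\le\delta_*(\varepsilon_n)$.*

*Then a subsequence converges to a weak solution of $P(p_\sharp,\varepsilon)$, and $\Sigma_n(t)\to\Sigma(t)$ in Hausdorff distance, uniformly in $t$. The liquid region*
$$\mathcal L=\{(x,t)\in\hat Q:\operatorname{dist}(x,\Sigma(t))>\varepsilon\}$$
*is open in $\hat Q$, and the following hold.*

1. *$v=0$ a.e. outside $\mathcal L$. In particular $uv=0$, so (B) has no convection term.*
2. *The energy inequality holds, and the Navier–Stokes equations hold in $\mathcal L$. That is, for a.e. $t$ we have $\mathcal E_v(t)\le0$, and $\mathcal N_v(t;\eta)=0$ for all $\eta\in C^1([0,T];W_\sigma)$ compactly supported in $\mathcal L$.*
3. *$\Sigma(t)$ is nondecreasing in $t$, and $u(t)>0$ a.e. on $\Sigma(t)\setminus\Sigma(0)$.*

*In particular $P(p_\sharp,0)$, which is the model of [4] with the boundary conditions and forcing of [1], has a weak solution.*

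The function $\delta_*$ is given in (7.4). It is bounded below by $c\varepsilon^{K'}$ for some $K'$ if $\rho_\varepsilon=\varepsilon^{-3}\rho_1(\cdot/\varepsilon)$ and $\int_{B_r(x)}u_0\ge cr^K$ for $x\in\Sigma(0)$, $r\le1$. I do not claim uniqueness, nor the joint limit when $\delta_n>\delta_*(\varepsilon_n)$.

## 3. The scalar equations

Given $v$ and $0\le\tilde u\le u^*$, the *frozen system* is obtained by replacing $u$ with $\tilde u$ throughout (N) and on the right side of the equation in (B). We use two standard facts.

- For bounded $v\in L^2(0,T;V_\sigma)$, the frozen equation (N) has a unique solution, and $0\le w\le1$ [1, Proposition 4.1].
- For $F\in L^2(0,T;V_0^*)$, the problem
$$\langle u',z\rangle+(\nabla\theta,\nabla z)=\langle F,z\rangle\quad(z\in V_0),\qquad u=\alpha(\theta),\qquad u(0)=u_0$$
has a unique solution. The norms of $u$ in $H^1(0,T;V_0^*)$ and of $\theta$ in $L^2(0,T;V_0)$ are bounded in terms of the norm of $F$ and $\int\hat\beta(u_0)$. See [16, 17] and [1, §3].

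**Lemma 3.1.** *Let $(u_n,\theta_n,w_n)$ solve the frozen system for $(\tilde u_n,v_n)$, where $v_n\rightharpoonup v$ in $L^2(0,T;V_\sigma)$. Along a subsequence, $u_n,\theta_n,w_n$ converge in the sense of Section 2. If also $\tilde u_n\to\tilde u$ in $L^2(Q)$, the limit solves the frozen system for $(\tilde u,v)$. In particular, if $\tilde u_n=u_n$, the limit satisfies (B) and (N).*

*Proof.* Testing (N) with $w_n$ bounds $w_n$ in $L^2(0,T;V)$, and then the equation bounds $w_n'$ in $L^2(0,T;V^*)$. So the Aubin–Lions lemma applies to $w_n$.

The right side of (B) is bounded in $L^2(0,T;V_0^*)$. Hence, along a subsequence, $\theta_n\rightharpoonup\theta$ in $L^2(0,T;V_0)$ and, by Arzelà–Ascoli, $u_n\to u$ in $C([0,T];V_0^*)$. It follows that
$$\iint_Q(u_n-u_k)(\theta_n-\theta_k)\to0\qquad(n,k\to\infty).$$
As $\alpha$ is nondecreasing and uniformly continuous, $(u_n)$ is Cauchy in measure. So it converges in $L^2(Q)$. Maximal monotonicity gives $u=\alpha(\theta)$. The remaining terms pass to the limit as products of strongly and weakly convergent factors. ∎

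Since $0\le u_n\le u^*$, convergence in $C([0,T];V_0^*)$ implies $(u_n(t),z)\to(u(t),z)$ uniformly in $t$ and in $z$ from any compact subset of $L^2(\Omega)$. Hence, for fixed $r,\varepsilon>0$,

$$u_n^\varepsilon\to u^\varepsilon\quad\text{and}\quad\int_{B_r(x)}u_n(t)\to\int_{B_r(x)}u(t)\quad\text{uniformly on }\overline Q. \tag{3.1}$$

All these functions are continuous on $\overline Q$.

From now on, $\omega=f(w)-b$ and $L=b+\max_{[0,1]}|f|$, so $|\omega|\le L$. The next lemma is a chain rule of Alt–Luckhaus type [18].

**Lemma 3.2.** *Let $u$ satisfy (B), with $v\in L^2(0,T;V_\sigma)$. Let $h:\mathbb R\to\mathbb R$ be Lipschitz and monotone, and put $S_h(r)=\int_0^rh(d_1(s))\,ds$. Let $\zeta\ge0$ be Lipschitz on $\overline\Omega$. Assume that $h(0)=0$ or that $\zeta$ has compact support in $\Omega$. Then $\int S_h(u)\zeta$ is absolutely continuous on $[0,T]$, and*

$$\frac d{dt}\int S_h(u)\zeta+\int\nabla\theta\cdot\nabla(h(\theta)\zeta)=\int S_h(u)\,v\cdot\nabla\zeta+\int\omega u\,h(\theta)\zeta. \tag{3.2}$$

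*Moreover, $\theta\ge0$, $u\in C([0,T];L^2(\Omega))$, and $\|\theta\|_{L^2(0,T;V_0)}$ is bounded independently of $v$ and $w$.*

*Proof.* By linearity in $h$ we may take $h$ nondecreasing. Put $\Phi(z)=\int S_h(z)\zeta$ if $0\le z\le u^*$, and $\Phi(z)=\infty$ otherwise. This functional is convex and lower semicontinuous on the Hilbert space $V_0^*$. By (2.1), $h(\theta)\zeta\in V_0$ is a subgradient of $\Phi$ at $u(t)$ for a.e. $t$. The chain rule for convex functionals [16, Lemme 3.3] shows that $\Phi(u)$ is absolutely continuous, with derivative $\langle u',h(\theta)\zeta\rangle$.

To compute the drift term, let $G(s)=\int_0^s\alpha h'$. Then $\alpha(s)h(s)-G(s)=\int_0^sh\,d\alpha=S_h(\alpha(s))$. Since $v\in V_\sigma$,
$$\int uv\cdot\nabla(h(\theta)\zeta)=\int u\,h(\theta)\,v\cdot\nabla\zeta+\int\zeta\, v\cdot\nabla G(\theta)=\int S_h(u)\,v\cdot\nabla\zeta .$$
This proves (3.2).

Now take $\zeta=1$. For $h(s)=\min(s,0)$, both $S_h$ and $uh(\theta)$ vanish, so $\theta\ge0$. The choice $h(s)=s$ and Poincaré's inequality give the bound on $\theta$. For $h=\arctan$, the function $S_h$ is strictly convex and $\int S_h(u(t))$ is continuous in $t$. Together with the weak continuity and boundedness of $u$, this gives strong continuity. ∎

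We also use (3.2) with weights of product form $\zeta(x,t)=\zeta^1(x)\zeta^2(t)$. This adds the term $\int S_h(u)\zeta_t$ on the right. For $y=(\theta-\ell)_+$ we have

$$\nabla\theta\cdot\nabla(y\zeta^2)=|\nabla(y\zeta)|^2-y^2|\nabla\zeta|^2. \tag{3.3}$$

Finally, for $A,\sigma>0$ and $B>1$, induction gives

$$E_{j+1}\le AB^jE_j^{1+\sigma},\quad E_0\le A^{-1/\sigma}B^{-1/\sigma^2}\quad\Longrightarrow\quad E_j\le B^{-j/\sigma}E_0. \tag{3.4}$$

## 4. Stability for semicontinuous obstacles

**Proposition 4.1.** *Let $\psi_n,\psi:\hat Q\to[0,\infty]$ be lower semicontinuous, and let $v_n$ satisfy $\mathrm{VI}(\psi_n)$. Assume:*

*(i) $\liminf\psi_n(\xi_n)\ge\psi(\xi)$ whenever $\xi_n\to\xi$ in $\hat Q$;*

*(ii) $\limsup|v_n|\le\psi$ a.e. in $Q$.*

*Then a subsequence converges weakly in $L^2(0,T;V_\sigma)$ and strongly in $L^2(Q)$. Its limit $v$ satisfies $|v|\le\psi$ a.e. and $\mathrm{VI}(\psi)$.*

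*Proof.* Taking $\eta=0$ in (2.2) gives

$$\|v_n\|_{L^\infty(0,T;H_\sigma)}+\|v_n\|_{L^2(0,T;V_\sigma)}\le C. \tag{4.1}$$

Pass to a subsequence with weak limit $v$. Let $O=\{\psi>0\}$, and let $O_t\subset\Omega$ be its open time slices.

*Step 1: test functions.* Let $\eta\in\mathcal K(\psi)$ and $0<\lambda<1$. We claim that $\psi_n>\lambda|\eta|$ on $\operatorname{supp}\eta$ for large $n$. Otherwise, compactness and (i) give a point $\xi\in\operatorname{supp}\eta$ with
$$0<\psi(\xi)\le\lambda|\eta(\xi)|<\infty .$$
This contradicts $|\eta|\le\psi$. Hence $\lambda\eta\in\mathcal K(\psi_n)$ for large $n$.

*Step 2: compactness in time.* Let $\eta\in\mathcal K(\psi)$. For large $n$, the fields $\pm\frac12\phi\eta$ belong to $\mathcal K(\psi_n)$ for every $\phi\in C_c^1(0,T)$ with $|\phi|\le1$. Insert them in (2.2), at a time beyond $\operatorname{supp}\phi$. By (4.1) and the embedding $W_\sigma\subset L^\infty$,

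$$\Big|\int_0^T\phi'\,(v_n,\eta)\,dt\Big|\le C(\eta). \tag{4.2}$$

So $(v_n,\eta)$ is bounded in $BV(0,T)$, and therefore converges to $(v,\eta)$ in $L^1(0,T)$.

Consider all rational balls $B$ and rational intervals $I$ with $\overline B\times\overline I\subset O\cap Q$. For each $B$, fix a countable set of fields $A\in C_c^\infty(B)^3$ that is dense in $L^2(B)^3$. The function $\psi$ has a positive lower bound on compact subsets of $O$. Hence a small multiple of $\phi(t)\operatorname{curl}A(x)$ lies in $\mathcal K(\psi)$, for a suitable cutoff $\phi$ equal to $1$ on $I$. After a diagonal extraction,

$$(v_n(t)-v(t),\operatorname{curl}A)\to0\quad\text{for a.e. }t\in I, \tag{4.3}$$

for all these triples $(B,I,A)$.

*Step 3: strong convergence.* By (ii), $v_n\to0$ a.e. outside $O$, so $v=0$ a.e. there. Fix a time $t$ at which these two statements hold a.e. in $x$, $v(t)\in V_\sigma$, and (4.3) holds for all triples with $t\in I$. Almost every $t$ qualifies.

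Suppose that a subsequence of $v_n(t)-v(t)$ converges weakly in $V_\sigma$ to $z$. It then converges strongly in $L^2(\Omega)$. By (4.3), $\operatorname{curl}z=0$ a.e. in $O_t$. On $\Omega\setminus O_t$ we have $z=0$ a.e. The gradient of an $H^1$ function vanishes a.e. on its zero set, so $\operatorname{curl}z=0$ a.e. there as well. Since $z\in H_0^1(\Omega)^3$,
$$\|\nabla z\|^2=\|\operatorname{curl}z\|^2+\|\operatorname{div}z\|^2=0 .$$
Thus $z=0$. Consequently, for every $M$ and a.e. $t$,
$$\|v_n(t)-v(t)\|\,\mathbf 1_{\{\|\nabla v_n(t)\|\le M\}}\to0 .$$
By (4.1), the set of times with $\|\nabla v_n(t)\|>M$ has measure at most $CM^{-2}$. Dominated convergence gives
$$\limsup_n\int_0^T\|v_n-v\|^2\le CM^{-2}.$$
Letting $M\to\infty$ proves strong convergence.

*Step 4: the limit.* Along a further subsequence, $v_n\to v$ a.e. in $Q$ and $v_n(t)\to v(t)$ in $H_\sigma$ for a.e. $t$. Then (ii) gives $|v|\le\psi$. For $t$ outside a null set independent of $\eta$, Step 1 gives
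$$\mathcal E_v(t)\le\liminf_n\mathcal E_{v_n}(t)\le\lim_n\mathcal N_{v_n}(t;\lambda\eta)=\lambda\,\mathcal N_v(t;\eta).$$
The convective term converges because $v_n$ converges strongly, $\nabla v_n$ converges weakly, and $\eta$ is bounded. Let $\lambda\uparrow1$. ∎

## 5. Proof of Theorem 1

For $y\in\mathbb R^3$ and $s\in[0,\infty]$, put $J(y,s)=(|y|-s)_+\,y/|y|$, with $J(0,s)=0$. This function is jointly continuous, and it is $1$-Lipschitz in $y$. It satisfies

$$J(y,s)\cdot y\ge(|y|-s)_+^2,\qquad J(y,s)\cdot(y-y')\ge0\quad\text{if }|y'|\le s. \tag{5.1}$$

*Galerkin approximation.* Fix $n,k\in\mathbb N$, and let $Z_k$ be the span of the first $k$ Stokes eigenfunctions. Let $\mathcal C=\{\tilde u\in L^2(Q):0\le\tilde u\le u^*\}$. Given $\tilde u\in\mathcal C$, solve for $v:[0,T]\to Z_k$ the ordinary differential system
$$(v',z)+\nu(\nabla v,\nabla z)+((v\cdot\nabla)v,z)+n\,(J(v,p(\tilde u^\varepsilon)),z)=(g,z),\qquad z\in Z_k,$$
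with $v(0)$ the projection of $v_0$. The choice $z=v$ gives the bound (4.1), independently of $\tilde u,k,n$. So the solution is global. It is unique, and it is bounded in $H^1(0,T;Z_k)$ independently of $\tilde u$.

Next solve the frozen system for $(\tilde u,v)$, first for $w$ and then for $u$. This defines a map $\tilde u\mapsto u$ of $\mathcal C$ into itself. Its range is relatively compact by Lemma 3.1. It is continuous by the same lemma, the bound on $v$, and uniqueness in each of the three steps. Schauder's theorem gives a fixed point.

*The limit $k\to\infty$.* Keep $n$ fixed. Since $|J(v,\cdot)|\le|v|$, the time derivatives of the velocities are bounded in $L^{4/3}(0,T;V_\sigma^*)$, as in the usual construction of Leray–Hopf solutions. So a subsequence of the velocities converges strongly in $L^2(Q)$. By Lemma 3.1 and (3.1), the penalty terms converge in $L^2(Q)$ as well.

We obtain $(u_n,w_n,v_n)$ satisfying (B) and (N). Put $\psi_n=p(u_n^\varepsilon)$. For a.e. $t$ and all $\eta\in C^1([0,T];W_\sigma)$,
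$$\mathcal N_{v_n}(t;\eta)=-n\int_0^t(J(v_n,\psi_n),\eta),\qquad \mathcal E_{v_n}(t)\le-n\int_0^t(J(v_n,\psi_n),v_n).$$
By (5.1), $v_n$ satisfies $\mathrm{VI}(\psi_n)$, and $\iint_Q(|v_n|-\psi_n)_+^2\le C/n$.

*The limit $n\to\infty$.* Lemma 3.1 gives a limit satisfying (B) and (N). By (3.1), $\psi_n(\xi_n)\to p(u^\varepsilon(\xi))$ whenever $\xi_n\to\xi$. Along a subsequence, $(|v_n|-\psi_n)_+\to0$ a.e. So Proposition 4.1 applies with $\psi=p(u^\varepsilon)$, and it gives (H). ∎

## 6. The pointwise constraint

To apply Proposition 4.1 as $\varepsilon\to0$, we must turn the $L^2$ convergence of $u_n$ into local uniform upper bounds. For $\xi_0=(x_0,t_0)\in\hat Q$, put
$$C_R=Q\cap\big(B_R(x_0)\times(t_0-R^2,t_0+R^2)\big),\qquad \Lambda=\theta^2+|\nabla\theta|^2+|v|^2+|\nabla v|^2 .$$

**Lemma 6.1.** *Assume (D). Let $0<a<a'<\delta$ and $M\ge1$. There is $\gamma\in(0,1)$, depending only on $a,a',M,d_1,L$, with the following property. Let $u$ satisfy (B). Let $R\le1$ and $B_R(x_0)\Subset\Omega$. Suppose that*
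$$\iint_{C_R}\Lambda\le MR^5,\qquad |C_R\cap\{u\ge a\}|\le\gamma R^5 .$$
*If $t_0<R^2$, suppose also that $u_0\le a$ a.e. in $B_R(x_0)$. Then $u\le a'$ a.e. in $C_{R/2}$.*

*Proof.* We use only (3.2) with compactly supported weights. Parabolic rescaling replaces $v$ by $Rv$ and $\omega$ by $R^2\omega$, so we may take $R=1$. All cutoffs below have product form and vanish near the boundary of $B_1(x_0)\times(t_0-1,t_0+1)$. If this cylinder meets $\{t=0\}$, the initial terms vanish because $u_0\le a$.

*Levels.* Choose $\kappa\in(a,a')$ with $0<d_1'(\kappa)<\infty$. Put $k_i=\kappa-s2^{-i}$ and $\ell_i=d_1(k_i)$. For small $s>0$ we have $k_0>a$, and differentiability at $\kappa$ gives

$$k_{i+1}-k_i\ge c2^{-i},\qquad \ell_{i+1}-\ell_i\ge c2^{-i}\qquad(i\ge0). \tag{6.1}$$

Let $r_j=\frac12+2^{-j-2}$ and $y_j=(\theta-\ell_{2j})_+$. Define
$$\mu_j=\operatorname*{ess\,sup}_t\big|\{x:(x,t)\in C_{r_j},\ y_j>0\}\big|,\qquad I_j=\int\|y_j\mathbf 1_{C_{r_j}}\|_{L^6}^2\,dt .$$
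By Sobolev's inequality, $I_j\le I_0\le C$. Likewise, $1+|v|$ is bounded in $L^2_tL^6_x(C_1)$.

*Starting estimate.* Use (3.2) with $h(s)=\min\{(s-d_1(a))_+,1\}$ and a cutoff $\zeta$ equal to $1$ on $C_{3/4}$. The functions $S_h(u)$ and $h(\theta)$ are bounded and vanish where $u<a$. Dropping the nonnegative term that contains $h'$, we get
$$\sup_t\int S_h(u)\zeta\le C\iint_{C_1\cap\{u\ge a\}}(1+|v|+|\nabla\theta|)\le C\gamma^{1/2}.$$
Where $y_0>0$ we have $S_h(u)\ge S_h(k_0)>0$. Hence $\mu_0\le C\gamma^{1/2}$.

*Iteration.* Take cutoffs $\zeta_j$ equal to $1$ on $C_{r_{j+1}}$ and to $0$ on $Q\setminus C_{r_j}$, with $|\nabla\zeta_j|+|\partial_t\zeta_j|\le C2^j$. Let $S_j=S_h$ for $h(s)=(s-\ell_{2j})_+$, and put
$$E_j=\sup_t\int S_j(u)\zeta_j^2+\iint|\nabla(y_j\zeta_j)|^2 .$$
By (2.1), $S_j(u)\le u^*y_j$. So (3.2), (3.3) and Hölder's inequality give

$$E_j\le C4^j\iint_{C_{r_j}}\big[y_j^2+(1+|v|)y_j\big]\le C4^j\big(I_j+I_j^{1/2}\big)\mu_j^{2/3}\le C4^jI_j^{1/2}\mu_j^{2/3}. \tag{6.2}$$

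Sobolev's inequality gives $I_{j+1}\le CE_j$. Where $y_{j+1}>0$ we have $u\ge k_{2j+2}$, and so, by (6.1),
$$S_j(u)\ge(k_{2j+2}-k_{2j+1})(\ell_{2j+1}-\ell_{2j})\ge c\,16^{-j}.$$
Thus $\mu_{j+1}\le C16^jE_j$. Inserting these bounds in (6.2) gives
$$E_0\le C\gamma^{1/3},\qquad E_{j+1}\le C\,64^jE_j^{7/6}.$$
For small $\gamma$, (3.4) yields $E_j\to0$, and hence $I_j\to0$. Therefore $\theta\le d_1(\kappa)$ a.e. in $C_{1/2}$, and $u\le\kappa<a'$ there. ∎

**Proof of Theorem 2.** By (4.1) and Lemma 3.1, a subsequence has a limit $(u,w,v)$ satisfying (B) and (N). At this stage $v_n$ converges only weakly. Since $u_n^{\varepsilon_n}\to u$ in $L^2(Q)$, we may assume that this convergence holds a.e. Put
$$\bar u(\xi)=\lim_{r\downarrow0}\ \operatorname*{ess\,sup}_{Q\cap B_r(\xi)}u .$$
Then $\Psi=p(\bar u)$, and $\bar u\ge u$ a.e. We check the hypotheses of Proposition 4.1 for $\psi_n=p(u_n^{\varepsilon_n})$ and $\psi=\Psi$.

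*Hypothesis (ii).* Almost every $\xi_0\in Q$ is a Lebesgue point of $u$ and $\Lambda$ with respect to parabolic cylinders. Suppose that $u(\xi_0)<a<a'<\delta$ at such a point. As $R\to0$, the quantity $R^{-5}\iint_{C_R}\Lambda$ stays bounded and $R^{-5}|C_R\cap\{u\ge a\}|\to0$. Lemma 6.1 gives $\bar u(\xi_0)\le a'$.

Hence $\bar u=u$ a.e. on $\{u<\delta\}$. On $\{u\ge\delta\}$, both $p(u)$ and $p(\bar u)$ vanish a.e. So $\Psi=p(u)$ a.e., and
$$\limsup_n|v_n|\le\lim_np(u_n^{\varepsilon_n})=\Psi\quad\text{a.e.}$$

*Hypothesis (i).* Let $\xi_n\to\xi_0\in\hat Q$. There is nothing to prove if $\bar u(\xi_0)\ge\delta$. Otherwise take $\bar u(\xi_0)<a_0<a<a'<\delta$. Choose $R$ so small that $B_R(x_0)\Subset\Omega$ and $u\le a_0$ a.e. in $C_R$. If $t_0>0$, also require $R^2<t_0$. If $t_0=0$, continuity in time gives $u_0\le a_0$ in $B_R(x_0)$.

The integrals $\iint_Q\Lambda_n$ are bounded, so for this fixed $R$ one constant $M$ serves for all $n$. Also $|C_R\cap\{u_n\ge a\}|\to0$. By Lemma 6.1, $u_n\le a'$ in $C_{R/2}$ for large $n$. Then $u_n^{\varepsilon_n}\le a'$ on $\overline{C_{R/4}}$ once $\varepsilon_n<R/4$. So $\liminf\psi_n(\xi_n)\ge p(a')$. Letting $a'\downarrow\bar u(\xi_0)$ proves (i).

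Proposition 4.1 now gives (H) and the strong convergence of $v_n$. Solutions of $P(p,\varepsilon_n)$ exist by Theorem 1, so $P(p,0)$ has a solution. ∎

## 7. The sharp-interface limit

As $\delta\to0$, a trace of biomass too small to survive in the limit could still be carried into the liquid and block the flow. We show that this does not happen when $\delta\le\delta_*(\varepsilon)$.

In this section, (S) holds, $u_0\not\equiv0$, and $u$ satisfies (B). Constants depend only on $\Omega,\Gamma_0,T,d_1,L,u_0$.

For small $u>0$, (2.1) and (S) give $\theta\le d_1(2u)\le Cd_1(u/2)$. Also $\hat\beta(u)\ge\frac u2d_1(u/2)$. It follows that, for all values of $u$,
$$\min(\theta,1)\le Cu^m,\qquad u\min(\theta,1)\le C\hat\beta(u).$$
With $q=1+1/m<2$, we deduce

$$\min(\theta,1)^q\le C\hat\beta(u),\qquad u\theta\le C(\hat\beta(u)+\theta^2),\qquad \alpha(k)\ge ck^{1/m}\quad(0<k\le1). \tag{7.1}$$

**Lemma 7.1 (finite propagation).** *There are $c_1\in(0,1]$ and $N\ge1$ with the following property. Let $x_0\in\overline\Omega$, $R\le1$ and $0\le s<\tau\le T$, and write $B_R$ for $B_R(x_0)\cap\Omega$. Suppose that $u(s)=0$ in $B_R$, that $uv=0$ in $B_R\times(s,\tau)$, and that*
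$$\mu:=\max_{s\le t\le\tau}\int_{B_R}u(t)\le c_1R^N .$$
*Then $u(t)=0$ in $B_{R/2}$ for all $t\in[s,\tau]$.*

*Proof.* Let $r_j=R(1+2^{-j})/2$. Take spatial cutoffs $\zeta_j$ equal to $1$ on $B_{r_{j+1}}$ and to $0$ on $\Omega\setminus B_{r_j}$, with $|\nabla\zeta_j|\le C2^j/R$. Put
$$E_j=\sup_{[s,\tau]}\int\hat\beta(u)\zeta_j^2+\int_s^\tau\!\!\int|\nabla(\theta\zeta_j)|^2,\qquad Y_j=\int_s^\tau\!\!\int_{B_{r_j}}\theta^2 .$$
Use (3.2) with $h$ the identity and weight $\zeta_j^2$. The drift term vanishes because $uv=0$. By (3.3), (7.1) and Gronwall's lemma,
$$E_j\le C4^jR^{-2}Y_j .$$

Split $Y_{j+1}$ at a level $\lambda\in(0,1]$. On $\{\theta\le\lambda\}$ we have $\theta^2\le C\lambda^{2-q}\hat\beta(u)$. The set $B_{r_{j+1}}\cap\{\theta(t)>\lambda\}$ has measure at most $C\lambda^{-q}E_j$. Hölder's inequality and the embedding $V_0\subset L^6$ therefore give
$$Y_{j+1}\le C\lambda^{2-q}E_j+CE_j(\lambda^{-q}E_j)^{2/3}.$$
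If $0<E_j\le1$, choose $\lambda=E_j^{1/2}$. With $\sigma=(2-q)/3$, we obtain
$$E_{j+1}\le C4^jR^{-2}E_j^{1+\sigma}.$$

To start the iteration, split $Y_0$ at level $1$. The inequality $\min(\theta,1)\le Cu$ and the bound on $\theta$ in Lemma 3.2 give $Y_0\le C(\mu+\mu^{2/3})$. Hence $E_0\le CR^{-2}\mu^{2/3}$. With $N=3+3/\sigma$ and $c_1$ small, we have $E_0\le1$ and (3.4) applies. So $E_j\to0$. ∎

Put
$$\mathfrak m_0(r)=\min_{x\in\Sigma(0)}\int_{B_r(x)}u_0 .$$
This is positive for each $r>0$, by compactness of $\Sigma(0)$.

**Lemma 7.2 (the support).** *Suppose that $uv=0$ a.e. in $\Omega\times(0,\tau)$, where $0\le\tau\le T$. Let $0\le t\le\tau$.*

*(a) If $s\le t$, then $\{u(s)>0\}\subset\{u(t)>0\}$ up to a null set. Hence $\Sigma(s)\subset\Sigma(t)$.*

*(b) There is a constant $c_2>0$ such that, for $x\in\Sigma(t)$ and $0<r\le1$,*

$$\int_{B_r(x)}u(t)\ge\mathfrak m(r):=c_2\min\{\mathfrak m_0(r/4),\,c_1(r/4)^N\}^{\frac{m+2}{m-1}}. \tag{7.2}$$

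*(c) $u(t)>0$ a.e. on $\Sigma(t)\setminus\Sigma(0)$.*

*Proof.* For $0<k\le1$, let $h(s)=(1-s_+/k)_+$, $a_k=S_h(u^*)$ and $\chi_k=S_h/a_k$. By (7.1),
$$a_k\ge\tfrac12\alpha(k/2)\ge ck^{1/m}.$$
The function $\chi_k$ is concave, vanishes at $0$, and equals $1$ on $[\alpha(k),u^*]$. Moreover $u/u^*\le\chi_k(u)\le u/a_k$.

Let $0\le\zeta\in C_c^\infty(\Omega)$. Since $h'\le0$ and $0\le\int_0^\theta h\le k/2$,
$$-\int\nabla\theta\cdot\nabla(h(\theta)\zeta)\ge\int\Big(\int_0^\theta h\Big)\Delta\zeta\ge-\frac k2\|\Delta\zeta\|_{L^1}.$$
By (2.1), $uh(\theta)\le S_h(u)$, and $uh(\theta)$ vanishes unless $0<\theta<k$. So, on $(0,\tau)$, (3.2) gives

$$\frac d{dt}\int\chi_k(u)\zeta\ge-Ck^{1-1/m}\|\Delta\zeta\|_{L^1}-L\int_{\{0<\theta<k\}}\chi_k(u)\zeta. \tag{7.3}$$

(a) Integrate (7.3) over $(s,t)$ and let $k\to0$. This gives
$$\int_{\{u(t)>0\}}\zeta\ge\int_{\{u(s)>0\}}\zeta$$
for every such $\zeta$, which proves (a).

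(b) Let $\mu$ be the minimum in (7.2), so that $\mu\le r$. There is $s\le t$ with $\int_{B_{r/2}(x)}u(s)\ge\mu$. Indeed, if $\operatorname{dist}(x,\Sigma(0))<r/4$, take $s=0$. Otherwise $u_0=0$ in $B_{r/4}(x)$, and such an $s$ exists by Lemma 7.1, because $x\in\Sigma(t)$.

For small $c$, the boundary layer of $\Omega$ of width $c\mu$ carries mass at most $\mu/2$. So there is $\zeta\in C_c^\infty(\Omega\cap B_r(x))$ with
$$0\le\zeta\le1,\qquad \|\Delta\zeta\|_{L^1}\le C\mu^{-2},\qquad\int u(s)\zeta\ge\mu/2 .$$
By (7.3) and Gronwall's lemma,
$$\int u(t)\zeta\ge a_k\int\chi_k(u(t))\zeta\ge a_k\Big(\frac{e^{-LT}\mu}{2u^*}-Ck^{1-1/m}\mu^{-2}\Big).$$
Choose $k$ with $k^{1-1/m}=c'\mu^3$, where $c'$ is small. The right side is then at least $c_2\mu^{1+3/(m-1)}$.

(c) Put $U=\int_0^te^{-Ls}\theta(s)\,ds\ge0$ and $\Omega'=\Omega\setminus\Sigma(0)$. For $0\le\zeta\in C_c^\infty(\Omega')$ and $s\le t$, (B) gives
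$$0\le e^{-Ls}\int u(s)\zeta\le\int_0^se^{-Ls'}\!\int\theta(s')\Delta\zeta\,ds'\le\int U|\Delta\zeta| .$$
Taking $s=t$ shows that $U$ is subharmonic in $\Omega'$.

Fix $x\in\Sigma(t)\cap\Omega'$ and put $I(r)=\int_{B_r(x)}U$. For small $r$, Lemma 7.1 and the last display give
$$c_1r^N\le\max_{s\le t}\int_{B_r(x)}u(s)\le Cr^{-2}I(2r).$$
By (a), $U=0$ a.e. on $Z=\{u(t)=0\}$. The mean value inequality gives
$$I(r)\le|B_r(x)\setminus Z|\,\operatorname*{ess\,sup}_{B_r(x)}U\le\frac{|B_r(x)\setminus Z|}{|B_r(x)|}\,I(2r).$$
If $x$ were a density point of $Z$, then $I(r)/I(2r)\to0$. So $I(r)$ would decay faster than every power of $r$, contradicting the lower bound. By the Lebesgue density theorem, $Z\cap\Sigma(t)\cap\Omega'$ is null. ∎

Define

$$\delta_*(\varepsilon)=\tfrac12\,\mathfrak m(\varepsilon/4)\min_{|y|\le3\varepsilon/4}\rho_\varepsilon(y). \tag{7.4}$$

**Proposition 7.3 (the flow carries no biomass).** *Let $\varepsilon>0$, and let $p$ have threshold $\delta\le\delta_*(\varepsilon)$. Every weak solution of $P(p,\varepsilon)$ satisfies $uv=0$ a.e. in $Q$. Moreover, $v=0$ a.e. on $\{(x,t):\operatorname{dist}(x,\Sigma(t))\le\varepsilon/2\}$.*

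*Proof.* Let $\tau\in[0,T]$ be the largest time such that $uv=0$ a.e. in $\Omega\times(0,\tau)$. By (7.2) and (7.4),

$$u^\varepsilon(x,t)\ge2\delta_*(\varepsilon)\qquad\text{if }t\le\tau\text{ and }\operatorname{dist}(x,\Sigma(t))\le\varepsilon/2. \tag{7.5}$$

It therefore suffices to prove that $\tau=T$. Suppose that $\tau<T$, and put $D(x)=\operatorname{dist}(x,\Sigma(\tau))$.

*Near the biofilm.* By (7.5) and uniform continuity, there is $\tau'>\tau$ such that $u^\varepsilon>\delta_*(\varepsilon)$ on $\{D\le\varepsilon/2\}\times[\tau,\tau']$. So $v=0$ a.e. on this set.

*In a collar.* Let $R=\varepsilon/6$, and let $x_0\in\overline\Omega$ satisfy $R\le D(x_0)\le2R$. In $B_R(x_0)\cap\Omega$ we have $u(\tau)=0$, and $v=0$ for $\tau<t<\tau'$. The function $\int_{B_R(x_0)}u(t)$ is uniformly continuous in $(x_0,t)$. So, after decreasing $\tau'$, it is at most $c_1R^N$ for all these $x_0$ and all $t\in[\tau,\tau']$. Lemma 7.1 gives
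$$u=\theta=0\quad\text{a.e. on }\{R\le D\le2R\}\times(\tau,\tau').$$

*Beyond the collar.* Use (3.2) with $\zeta=\min\{1,(D/R-1)_+\}$ and $h(s)=\min\{s_+/k,1\}$. All terms containing $\nabla\zeta$ vanish, and $u(\tau)\zeta=0$. As $k\to0$ we have $S_h(u)\uparrow u$, and we obtain
$$\int u(t)\zeta\le L\int_\tau^t\!\!\int u\zeta\qquad(\tau\le t\le\tau').$$
By Gronwall's lemma, $u=0$ on $\{D\ge2R\}\times(\tau,\tau')$.

Thus $uv=0$ up to time $\tau'$, which contradicts the choice of $\tau$. ∎

**Proof of Theorem 3.** In both cases $\delta_n\le\delta_*(\varepsilon_n)$ for large $n$, so $u_nv_n=0$ by Proposition 7.3. By (4.1) and Lemma 3.1, a subsequence has a limit $(u,w,v)$ satisfying (B) and (N). Since $u_n$ converges strongly and $v_n$ weakly, $uv=0$. We may also assume that $u_n^{\varepsilon_n}\to u^\varepsilon$ a.e. Lemma 7.2 applies to $u_n$ and $u$ with $\tau=T$. Its parts (a) and (c) give assertion 3.

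*Convergence of supports.* Fix $r\in(0,1]$. By (3.1), for large $n$,
$$\Big|\int_{B_r(x)}(u_n(t)-u(t))\Big|<\mathfrak m(r)\qquad\text{for all }(x,t)\in\overline Q.$$
By (7.2), each of $\Sigma_n(t)$ and $\Sigma(t)$ then lies within distance $r$ of the other. This is the uniform Hausdorff convergence.

*The limit obstacle.* By (7.2) and the continuity of $\int_{B_r(x)}u(t)$, the set $\{(x,t):x\in\Sigma(t)\}$ is closed. So $\operatorname{dist}(x,\Sigma(t))$ is lower semicontinuous, and $\mathcal L$ is open. Since $u^\varepsilon=0$ on $\mathcal L$, we have $\Psi=(p_\sharp(u^\varepsilon))_*=\infty$ there.

Every neighbourhood of a point of $\hat Q\setminus\mathcal L$ meets $\{u^\varepsilon>0\}$ in positive measure. For $\varepsilon>0$, this holds because $u^\varepsilon$ is continuous and is positive exactly where $\operatorname{dist}(x,\Sigma(t))<\varepsilon$. For $\varepsilon=0$, it follows from the continuity of $\int_{B_r(x)}u(t)$ in $t$. Hence
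$$\Psi=\infty\ \text{ on }\mathcal L,\qquad\Psi=0\ \text{ on }\hat Q\setminus\mathcal L .$$
We apply Proposition 4.1 with $\psi=\Psi$ and $\psi_n=(p_n(u_n^{\varepsilon_n}))_*$.

*Hypothesis (i).* As above, $\psi_n=\infty$ on the open set where $\operatorname{dist}(x,\Sigma_n(t))>\varepsilon_n$. If $(x_n,t_n)\to(x,t)\in\mathcal L$, then
$$\liminf_n\operatorname{dist}(x_n,\Sigma_n(t_n))\ge\operatorname{dist}(x,\Sigma(t))>\varepsilon .$$
So $\psi_n(x_n,t_n)=\infty$ for large $n$.

*Hypothesis (ii).* We must show that $v_n\to0$ a.e. outside $\mathcal L$. At almost every point where $u^\varepsilon>0$, we have $u_n^{\varepsilon_n}>\delta_n$ for large $n$, and so $v_n=0$.

In case (a), the rest of $Q\setminus\mathcal L$ is $\{\operatorname{dist}(x,\Sigma(t))=\varepsilon\}$. Its time slices are null, because the distance function has gradient of length one a.e. off $\Sigma(t)$, while its gradient vanishes a.e. on any level set.

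In case (b), Lemma 7.2(c) shows that the rest lies in $\Sigma(0)\times(0,T)$, up to a null set. There $v_n=0$ by Proposition 7.3, since $\Sigma(0)\subset\Sigma_n(t)$.

*Conclusion.* Proposition 4.1 gives the strong convergence of $v_n$ and (H), and hence assertion 1. The class $\mathcal K(\Psi)$ is now the vector space of all test fields supported in $\mathcal L$. So $\mathcal E_v(t)\le\lambda\,\mathcal N_v(t;\eta)$ for every $\lambda\in\mathbb R$, which gives assertion 2.

Theorem 1 provides a sequence as in case (b). Therefore $P(p_\sharp,0)$ has a weak solution. ∎

## 8. Initial values and exceptional times

Put $\Psi_0=(p(u_0^\varepsilon))_*$. Call $v_0$ *compatible* if it belongs to the $H_\sigma$-closure of
$$K_0=\{z\in W_\sigma:\ \operatorname{supp}z\text{ is a compact subset of }\{\Psi_0>0\},\ |z|\le\Psi_0\}.$$
The initial velocities allowed in [1, Theorem 6.2] belong to $K_0$.

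**Proposition 8.1.** *Let $(u,w,v)$ be a solution given by Theorem 1, or a limit given by Theorem 2 or 3. Let $v_0$ be compatible. After changing $v$ on a null set of times:*

- *$v:[0,T]\to H_\sigma$ is bounded, $v(0)=v_0$, and $v(t)\to v_0$ strongly as $t\downarrow0$;*
- *for every $t\in[0,T]$, inequality (2.3) holds and $|v(t)|\le p(u^\varepsilon(t))$ a.e. in $\Omega$;*
- *$t\mapsto(v(t),\eta(t))$ has bounded variation on $[0,T]$ for every $\eta\in\mathcal K(\Psi)$.*

*In particular, Theorem 1 contains [1, Theorem 6.2].*

*Proof.* Call $t\in(0,T)$ good if it is a Lebesgue point of $v:(0,T)\to H_\sigma$ at which (2.3) and the constraint hold. Put $v(0)=v_0$. At each time $t>0$ that is not good, define $v(t)$ as a weak limit of $v(t_j)$, for good times $t_j\uparrow t$.

Inequality (2.3) persists by weak lower semicontinuity. By Lemma 3.2, $u^\varepsilon(t_j)\to u^\varepsilon(t)$ a.e. along a subsequence. Every profile is upper semicontinuous, so $\limsup_j|v(t_j)|\le p(u^\varepsilon(t))$ a.e. By Mazur's lemma, the weak limit obeys the same bound.

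The argument for (4.2) shows that $(v,\eta)\in BV(0,T)$. Our representative agrees with its left-continuous version on $(0,T]$, so it has bounded variation.

It remains to prove continuity at $t=0$. We first check that $\Psi(\cdot,0)\ge\Psi_0$.

- In Theorem 1, this follows from the continuity of $u^\varepsilon$.
- In Theorem 3, it follows from the formula for $\Psi$ found in the proof.
- In Theorem 2, suppose that $u_0\le a$ in $B_R(x_0)\Subset\Omega$, with $R\le1$ and $0<a<a'<\delta$. The constant $\gamma$ in Lemma 6.1 does not depend on $T$. Apply that lemma with $t_0=0$ on a time interval $(0,\tau)$ so short that $\tau|B_R|\le\gamma R^5$. This gives $\bar u(x_0,0)\le a'$, and the claim follows.

Now let $z\in K_0$ and $0<\lambda<1$. By lower semicontinuity and compactness, $\Psi>\lambda|z|$ on $\operatorname{supp}z\times[0,\tau]$ for some $\tau>0$. So $\lambda\phi(t)z\in\mathcal K(\Psi)$ for a cutoff $\phi$ equal to $1$ near $0$. Then (2.3) gives
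$$\limsup_{t\downarrow0}\|v(t)-\lambda z\|\le\|v_0-\lambda z\| .$$
Letting $\lambda z\to v_0$ finishes the proof. ∎
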